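# A short proof of the central limit theorem for radial random walks in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grundmann proved a central limit theorem for the Gram matrix of an orthogonally invariant random walk on $p\times q$ matrices, as the dimension $p$ and the number of steps tend to infinity. We give a one-page proof of the full theorem. We couple the walk with a walk that has the same radii and Gaussian directions. For the second walk, the theorem amounts to two independent applications of the classical central limit theorem. One variance bound shows that the two walks have the same fluctuations.

## 1. The theorem

Write $\|x\|^2=\operatorname{tr}(x^\top x)$, so that $\|xy\|\le\|x\|\,\|y\|$. The symbol $\Rightarrow$ denotes convergence in distribution. The covariance of a random matrix is the covariance of its entries, and normal laws may be degenerate.

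Fix $q\ge1$ and a probability measure $\nu$ on the real positive semidefinite $q\times q$ matrices. For each $p\ge q$ there is exactly one law $\nu_p$ on real $p\times q$ matrices that is invariant under $x\mapsto Ox$ for all $O\in\mathrm O(p)$ and under which the *radius* $(x^\top x)^{1/2}$ has law $\nu$. Step 1 below constructs it. It is unique because matrices with equal radii lie in the same orbit, so the $\mathrm O(p)$-average of a test function depends only on the radius.

Let $X_1,\dots,X_n$ be independent with law $\nu_p$, and put $S=X_1+\dots+X_n$. For $R$ with law $\nu$, define
$$
M=\mathbb E R^2,\qquad \Sigma=\operatorname{Cov}(R^2),\qquad T_{(i,j),(k,l)}=M_{ik}M_{jl}+M_{il}M_{jk}.
$$
All limits are taken as $n\to\infty$, along an arbitrary sequence $p=p_n\to\infty$.

**Theorem 1** (Grundmann [1, Theorems 1.2 and 3.1]). *Assume $\mathbb E\|R\|^4<\infty$.*

1. *If $n/p\to\infty$, then $\dfrac{\sqrt p}{n}\,(S^\top S-nM)\Rightarrow \mathcal N(0,T)$.*
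2. *If $n/p\to c\in[0,\infty)$, then $\dfrac1{\sqrt n}\,(S^\top S-nM)\Rightarrow \mathcal N(0,\Sigma+cT)$.*

For $q=1$ and $r_k=\mathbb ER^k$, the limiting variances are $2r_2^2$ and $r_4-(1-2c)r_2^2$. This is [1, Theorem 1.1].

### Earlier proofs

Voit [2] proved part 1 when $n/p^4\to\infty$ (for $q=1$, when $n/p^3\to\infty$), using Berry–Esseen bounds in growing dimension. He proved part 2 when $n^2/p\to0$, using Bessel convolutions.

Grundmann [1] removed these restrictions by the method of moments. His proof uses matrix Bessel functions, a combinatorial analysis of moments of every order, a separate argument for asymptotic independence, and truncation.

The simplest earlier approach I know uses martingales. Kabluchko and Marynych [3, Theorem 3.3] proved the case $q=1$ this way. The martingale central limit theorem was also used for unit steps by Paindaveine and Verdebout [4], and for general quadratic forms by Peng and Schick [5].

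### What is new

The contribution is the proof in Section 2, and in particular the coupling bound (5). The proof treats all $q$ and all relative growth rates of $n$ and $p$ at once. It uses only three limit theorems: the law of large numbers, the central limit theorem for i.i.d. vectors with a fixed law, and Slutsky's theorem.

Unlike the martingale approach, it needs no limit theorem for dependent variables or triangular arrays. There are therefore no conditional variances whose convergence must be proved, and no Lindeberg condition to check. The two sources of fluctuation are exactly independent in the Gaussian model, so their asymptotic independence needs no separate estimate. Section 3 shows that the same proof also covers radii with infinite fourth moment.

Several ingredients are borrowed. The splitting (1) below is Grundmann's. Comparing $S^\top S$ with a Wishart matrix, and obtaining $T$ from the classical central limit theorem, is Voit's idea. The difference here is that we keep the radii and compare the two Gram matrices in mean square, which removes his growth restriction. The construction of a uniform frame from a Gaussian matrix is classical, and the orthogonality in Step 3 is the usual one for degenerate $U$-statistics [6].

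## 2. Proof of Theorem 1

Put
$$
Q=\sum_{k=1}^nX_k^\top X_k,\qquad A=\frac{Q-nM}{\sqrt n},\qquad B=\frac{\sqrt p}{n}\,(S^\top S-Q). \tag{1}
$$
We prove that, with no condition on $n/p$,
$$
(A,B)\Rightarrow(A_\infty,B_\infty),\qquad A_\infty\sim\mathcal N(0,\Sigma)\ \text{ and }\ B_\infty\sim\mathcal N(0,T)\ \text{ independent}. \tag{2}
$$
Theorem 1 follows, because the matrices in parts 1 and 2 are $\sqrt{p/n}\,A+B$ and $A+\sqrt{n/p}\,B$.

### Step 1. The coupling

Let $R_1,R_2,\dots$ have law $\nu$, and let $G_1,G_2,\dots$ be $p\times q$ matrices with $\mathcal N(0,1/p)$ entries. All the $R_k$ and all the Gaussian entries are independent. Since $p\ge q$, we may almost surely define
$$
W_k=G_k^\top G_k,\qquad U_k=G_kW_k^{-1/2}.
$$
Then $U_k^\top U_k=I$, and replacing $G_k$ by $OG_k$ replaces $U_k$ by $OU_k$. So $U_kR_k$ has an invariant law and radius $R_k$, and we may take $X_k=U_kR_k$. Then $Q=\sum_{k\le n}R_k^2$. We compare
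$$
S=\sum_{k=1}^nU_kR_k\qquad\text{with}\qquad \widetilde S=\sum_{k=1}^nG_kR_k,
$$
and put $\widetilde B=\frac{\sqrt p}{n}(\widetilde S^\top\widetilde S-Q)$.

### Step 2. The limit (2) holds for $(A,\widetilde B)$

Given the radii, the rows of $\widetilde S$ are independent $\mathcal N(0,Q/p)$ vectors. The same is true of the rows of $G_1Q^{1/2}$. Hence
$$
(A,\widetilde B)\ \overset{d}{=}\ \Big(A,\ (Q/n)^{1/2}\,\sqrt p\,(W_1-I)\,(Q/n)^{1/2}\Big).
$$
Now $Q$ is a sum of $n$ independent copies of $R^2$. The matrix $W_1$ is independent of $Q$, and is an average of $p$ independent copies of $gg^\top$, where $g\sim\mathcal N(0,I_q)$. The classical central limit theorem, applied to each, gives
$$
\big(A,\ \sqrt p\,(W_1-I)\big)\Rightarrow(A_\infty,\Gamma),
$$
where $\Gamma\sim\mathcal N(0,\operatorname{Cov}(gg^\top))$ is independent of $A_\infty$.

Also $Q/n\to M$ in probability, and the square root is continuous on positive semidefinite matrices. By Slutsky's theorem,
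$$
(A,\widetilde B)\Rightarrow(A_\infty,\ M^{1/2}\Gamma M^{1/2}).
$$
The centred Gaussian matrix $M^{1/2}\Gamma M^{1/2}$ has the covariance of $yy^\top$, where $y=M^{1/2}g\sim\mathcal N(0,M)$. This covariance is $T$, since $\mathbb E\,y_iy_jy_ky_l=M_{ij}M_{kl}+M_{ik}M_{jl}+M_{il}M_{jk}$.

### Step 3. The difference $\widetilde B-B$ tends to zero

We need two elementary facts. First, by invariance, $G_k$ and $U_k$ have mean zero, and $\mathbb E\,G_kG_k^\top$ and $\mathbb E\,U_kU_k^\top$ are multiples of $I_p$. Both have trace $q$. So for every fixed $p\times q$ matrix $H$,
$$
\mathbb E\|G_k^\top H\|^2=\mathbb E\|H^\top U_k\|^2=\frac qp\,\|H\|^2. \tag{3}
$$

Second, $\mathbb EW_k=I$, and the entries of $W_k$ have variance $2/p$ on the diagonal and $1/p$ off it. Since $G_k-U_k=U_k(W_k^{1/2}-I)$, and $|\sqrt\lambda-1|\le|\lambda-1|$ for each eigenvalue $\lambda$ of $W_k$,
$$
\mathbb E\|G_k-U_k\|^2\le\mathbb E\|W_k-I\|^2=\frac{q(q+1)}p=:\varepsilon. \tag{4}
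$$

Now expand
$$
\widetilde S^\top\widetilde S-S^\top S=\sum_{j,k=1}^nR_jD_{jk}R_k,\qquad D_{jk}=G_j^\top G_k-U_j^\top U_k .
$$
On the diagonal, $D_{kk}=W_k-I$, so $\mathbb E\|D_{kk}\|^2=\varepsilon$. For $j\ne k$, write
$$
D_{jk}=G_j^\top(G_k-U_k)+(G_j-U_j)^\top U_k .
$$
By independence, (3) and (4), each of these two terms has mean square at most $q\varepsilon/p$. Thus $\mathbb E\|D_{jk}\|^2\le4q\varepsilon/p$.

Fix the radii, and let $\mathbb E_G$ denote expectation over the Gaussian matrices. Whether or not $j=k$, integrating $D_{jk}$ over $G_j$ alone, or over $G_k$ alone, gives zero. Therefore $R_jD_{jk}R_k$ and $R_lD_{lm}R_m$ are orthogonal in $L^2$ whenever $\{j,k\}\neq\{l,m\}$: integrate first over a $G_i$ whose index lies in only one of the two sets. Grouping $(j,k)$ with $(k,j)$, we get
$$
\mathbb E_G\|\widetilde S^\top\widetilde S-S^\top S\|^2
\le\varepsilon\sum_k\|R_k\|^4+2\cdot\frac{4q\varepsilon}p\sum_{j\ne k}\|R_j\|^2\|R_k\|^2 .
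$$
Multiplying by $p/n^2$ gives
$$
\mathbb E_G\|\widetilde B-B\|^2\le q(q+1)\left[\frac1{n^2}\sum_{k=1}^n\|R_k\|^4+\frac{8q}p\Big(\frac1n\sum_{k=1}^n\|R_k\|^2\Big)^2\right]. \tag{5}
$$
Averaging over the radii and using Jensen's inequality,
$$
\mathbb E\|\widetilde B-B\|^2\le q(q+1)\Big(\frac1n+\frac{8q}p\Big)\,\mathbb E\|R\|^4\longrightarrow0 .
$$
Together with Step 2 and Slutsky's theorem, this proves (2), and hence Theorem 1. $\qquad\blacksquare$

## 3. A by-product: infinite fourth moment

This section is not needed for Theorem 1. It shows that the fourth moment matters only for the central limit theorem for $Q$.

**Theorem 2.** *Assume only that $\mathbb E\|R\|^2<\infty$. Suppose that $(Q-nM)/a_n\Rightarrow Z$ for some constants $a_n>0$. Then, for every sequence $p=p_n\to\infty$,*
$$
\Big(\frac{Q-nM}{a_n},\ \frac{\sqrt p}n\,(S^\top S-Q)\Big)\Rightarrow(Z,B_\infty),
$$
*where $B_\infty\sim\mathcal N(0,T)$ is independent of $Z$.*

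*Proof.* Redefine $A=(Q-nM)/a_n$, and use one sequence of radii for all $n$. Steps 1 and 2 apply, with the hypothesis $A\Rightarrow Z$ in place of the central limit theorem for $Q$. Inequality (5) still holds, because it was proved for fixed radii.

By the strong law, $n^{-1}\sum_{k\le n}\|R_k\|^2$ converges almost surely to a finite limit. This forces $\|R_n\|^2/n\to0$, and hence $\max_{k\le n}\|R_k\|^2/n\to0$. Therefore, almost surely,
$$
\frac1{n^2}\sum_{k\le n}\|R_k\|^4\le\frac{\max_{k\le n}\|R_k\|^2}{n}\cdot\frac1n\sum_{k\le n}\|R_k\|^2\longrightarrow0 .
$$
So the right side of (5), call it $V_n$, tends to zero almost surely. For $\delta>0$, Chebyshev's inequality for fixed radii and dominated convergence give
$$
\mathbb P(\|\widetilde B-B\|>\delta)\le\mathbb E\min(1,V_n/\delta^2)\longrightarrow0 .
$$
Slutsky's theorem completes the proof. $\qquad\blacksquare$

In particular, if $a_n\sqrt p/n\to\gamma\in[0,\infty)$, then
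$$
\frac{\sqrt p}{n}\,(S^\top S-nM)\Rightarrow\gamma Z+B_\infty ,
$$
with independent summands. For $q=1$, $\gamma>0$ and $Z$ stable of index $\alpha\in(1,2)$, this gives the limit in the critical case between the Gaussian and stable regimes, which [3, Theorem 3.6] leaves out.

## References

Theorem numbers refer to the arXiv versions.

[1] W. Grundmann, *Limit theorems for radial random walks on Euclidean spaces of high dimensions*, J. Aust. Math. Soc. 97 (2014). arXiv:1210.7090.

[2] M. Voit, *Central limit theorems for radial random walks on $p\times q$ matrices for $p\to\infty$*, Adv. Pure Appl. Math. 3 (2012), 231–246. arXiv:1201.3816.

[3] Z. Kabluchko and A. Marynych, *Random walks in the high-dimensional limit I: The Wiener spiral*, Ann. Inst. H. Poincaré Probab. Statist. 60 (2024), 2945–2974. arXiv:2211.08538.

[4] D. Paindaveine and T. Verdebout, *On high-dimensional sign tests*, Bernoulli 22 (2016), 1745–1769. arXiv:1311.3118.

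[5] H. Peng and A. Schick, *Asymptotic normality of quadratic forms with random vectors of increasing dimension*, J. Multivariate Anal. 164 (2018).

[6] W. Hoeffding, *A class of statistics with asymptotically normal distribution*, Ann. Math. Statist. 19 (1948), 293–325.
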